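\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\widetilde{\mathrm{PP}}}
\newcommand{\pp}{\widetilde{\mathrm{pp}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\mathbf e}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\GL}{\mathrm{GL}_2^+(\Q)}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Congruences for Mixed Mock Modular Forms and Colored Partition Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We extend the $q$-expansion principle of Deligne and Rapoport to mixed mock modular forms with theta shadows. From it we obtain, for this class of forms, analogues of Subbarao's parity conjecture and of Radu's restrictions on partition congruences. The proof cancels the non-holomorphic part by a trace from a level with many prime factors. We apply the results to partitions without sequences and to colored versions of Jennings-Shaffer's partition pairs. For the latter we also give congruences for infinitely many primes, all explained by one crank.
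\end{abstract}

\maketitle

\section{Introduction}

A partition of $n$ is a finite multiset of positive integers with sum $n$. We write $s(\pi)$ for the smallest part of $\pi$ and $\#(\pi)$ for its number of parts. Jennings-Shaffer \cite{JS} studied the set $\PP$ of pairs of partitions $(\pi_1,\pi_2)$ in which $\pi_1\neq\emptyset$ and all parts of $\pi_2$ lie in $[s(\pi_1),2s(\pi_1))$. He proved that the number of such pairs of size $n$ is divisible by $3$ if $n\equiv2\pmod3$, and by $5$ if $n\equiv3,4\pmod5$.

For $k\ge0$, let $\pp_k(n)$ count the tuples $(\pi_1,\pi_2,\lambda_1,\dots,\lambda_k)$ of total size $n$, where $(\pi_1,\pi_2)\in\PP$ and the $\lambda_i$ are arbitrary partitions. For instance $\pp_4(2)=7$. Three tuples come from the pairs $(2,\emptyset)$, $(1+1,\emptyset)$ and $(1,1)$, and four come from $(1,\emptyset)$ together with a part $1$ in some $\lambda_i$. Also let $p_2(n)$ count the partitions of $n$ without sequences, meaning that no two parts differ by exactly $1$.

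One would like to know where such functions can have congruences. For the partition function, Subbarao conjectured that both parities occur infinitely often in every arithmetic progression. Ono \cite{Ono} proved this for even values and Radu \cite{Radu1} completed the proof. Radu \cite{Radu2} also showed that if $p(An+B)\equiv0\pmod\ell$ for all $n$, with $\ell\ge5$ prime, then $\ell\mid A$ and $\left(\frac{1-24B}{\ell}\right)\neq1$. His proofs rest on the theorem of Deligne and Rapoport \cite{DR} that a congruence for a modular form can be moved from one cusp to another.

Ahlgren and Kim \cite{AK} and Andersen \cite{Andersen} carried these results over to mock theta functions by passing to a progression on which the non-holomorphic part vanishes. More recent work removes the non-holomorphic part by holomorphic projection \cite{BRR}, or by a Hecke polynomial or a sieve \cite{Wang}. However, many generating functions for partitions with conditions are \emph{mixed} mock modular forms, that is, sums of products of modular forms and mock theta functions. This is so for $p_2(n)$ and for $\pp_k(n)$ with $k\ge1$. The non-holomorphic part of a mixed form can meet every progression, so it cannot be sieved away. We treat these forms in general. For our two examples the results are as follows.

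\begin{theorem}\label{ThmExamples}
Let $k\ge0$ and let $\ell\ge5$ be prime.
\begin{enumerate}
\item[(i)] If $k$ is even, then $\pp_k(n)$ takes both parities infinitely often in every arithmetic progression.
\item[(ii)] If $\pp_k(An+B)\equiv0\pmod\ell$ for all $n\ge0$, then
\[
\ell\mid A\quad\text{and}\quad\left(\frac{(k+1)(k+9-24B)}{\ell}\right)\ne1.
\]
\item[(iii)] If $p_2(An+B)\equiv0\pmod\ell$ for all $n\ge0$, then $\ell\mid A$ and $\left(\frac{-B}{\ell}\right)\ne1$.
\item[(iv)] If $\ell\equiv\pm5\pmod{12}$ and $\ell\mid k+3$, then $\pp_k(n)\equiv0\pmod\ell$ whenever $4n\equiv1\pmod\ell$.
\end{enumerate}
\end{theorem}

The general theorems need some notation. Put $\e(x)=e^{2\pi ix}$, $q=\e(\tau)$, $y=\operatorname{Im}\tau$, and
\[
(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j),\qquad \eta(\tau)=q^{1/24}(q;q)_\infty .
\]
For $w\in\frac12\Z$ and $\gamma=\mat abcd\in\GL$, let
\[
f|_w\gamma=(\det\gamma)^{w/2}(c\tau+d)^{-w}f(\gamma\tau),
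\]
with the principal branch. We usually omit $w$. A function $f$ has \emph{weight $w$ and level $N$} if $f/\eta^{2w}$ is invariant under $\Gamma(N)$. Modular forms may have poles at the cusps unless we say otherwise.

Fix $\kappa\in\{\frac12,\frac32\}$. By a \emph{theta series} we mean
\begin{equation}\label{theta}
\vartheta=\sum_{x\in\Z}\psi(x)\,x^{3/2-\kappa}q^{tx^2},\qquad t\in\Q_{>0},\quad\psi\text{ periodic}.
\end{equation}
Let $H$ be a smooth function of weight $\kappa$ and some level whose shadow
\[
\xi H=y^\kappa\,\overline{\partial H/\partial\bar\tau}=\sum_m b(m)q^m
\]
is a finite sum of theta series. Put
\[
H^-=2i\sum_m\overline{b(m)}\,q^{-m}\int_y^\infty s^{-\kappa}e^{-4\pi ms}\,ds,\qquad H^+=H-H^-,
\]
so that $H^+$ is holomorphic. We call $H$ a \emph{completed mock theta function} if $(H|\gamma)^+$ is a Laurent series in a root of $q$ for every $\gamma\in\SL$. A \emph{mixed mock modular form} of weight $w$ is a finite sum
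\begin{equation}\label{mixed}
F=g_0+\sum_{i\ge1}g_iH_i,\qquad\text{with holomorphic part}\qquad F^+=g_0+\sum_{i\ge1}g_iH_i^+ .
\end{equation}
Here the $H_i$ are completed mock theta functions, $g_0$ is a modular form of weight $w$, and the other $g_i$ are modular forms of weight $w-\kappa$. We call the $g_i$ with $i\ge1$ the \emph{coefficient forms}.

Let $\ell$ be any prime and let $N_\ell$ denote the largest power of $\ell$ dividing $N$. Let $v$ be an extension of the $\ell$-adic valuation to $\mathbb C$. For a $q$-series $f$, let $v(f)$ be the infimum of the valuations of its coefficients. Our main result is the following $q$-expansion principle.

\begin{theorem}\label{ThmPrinciple}
Let $F$ be a mixed mock modular form of level $N$, and let $\gamma\in\Gamma_0(N_\ell)$. If $\ell$ is odd, then
\[
v\big((F|\gamma)^+\big)=v(F^+).
\]
If $\ell=2$, then $v((F|\gamma)^+)\ge v(F^+)-1$. In this case the coefficient of $q^m$ in $(F|\gamma)^+$ has valuation at least $v(F^+)$ whenever $q^m$ occurs in none of the $g_i|\gamma$ with $i\ge1$.
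\end{theorem}

Nothing is assumed about the integrality of the separate terms in \eqref{mixed}. The idea of the proof is a dimension count. If $R$ is a product of $s$ suitable primes, then $F$ has $I=\prod_{r\mid R}(r+1)$ Hecke translates of determinant $R$. The translates of a theta series span a space of dimension at most $I/2^s$, because this is the number of squares modulo $R$. For large $s$, some combination of the translates of $F$, with coefficients that are modular forms of weight $12$, is therefore an honest modular form. Since the weight does not grow with $R$, Sturm's bound lets us recover a chosen coefficient of $F$ from this form.

To state the consequence for progressions, let $\ord_xF$ be the least exponent of $q$ in $(F|\gamma)^+$, where $\gamma\in\SL$ and $\gamma\infty=x\in\Q$. Let $d(x)$ be the denominator of $x$, and let $S=\mat0{-1}10$.

\begin{theorem}\label{ThmProgressions}
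Let $F$ be a mixed mock modular form with
\[
F(\tau+1)=\e(\alpha)F(\tau),\qquad F^+=\sum_{n\in\Z}a(n)q^{n+\alpha},\qquad a(n)\in\Z .
\]
Suppose that $\Gamma(N_0)$ acts on $F$ by scalars, that $(F|S)^+$ has leading term $c_0q^\mu$ with $\mu<0$, and that
\begin{equation}\label{dominant}
\ord_xF>\mu\,d(x)^2\qquad\text{for all }x\in\Q\setminus\Z .
\end{equation}
Let $\ell\nmid N_0$ be a prime with $v(c_0)\le0$. If $\ell=2$, suppose also that $\Gamma(N_0)$ acts by scalars on each coefficient form $g_i$, and that $\ord_xg_i>\mu\,d(x)^2$ for all $x\in\Q$. If
\begin{equation}\label{class}
B+\alpha\in\mu\,(\Z_\ell^\times)^2+A\Z_\ell,
\end{equation}
then $a(An+B)$ is not eventually constant modulo $\ell$. Condition \eqref{class} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\ell\nmid A$;
\item[(b)] $\ell$ is odd and $\mu(B+\alpha)$ is a non-zero square modulo $\ell$;
\item[(c)] $\ell$ is odd and divides the denominator of $\alpha$, or $\ell=2$ and $8$ divides it.
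\end{enumerate}
\end{theorem}

Hypothesis \eqref{dominant} is the usual situation in the circle method, where the dominant pole is at $q=1$. For $F=1/\eta$, case (c) is Subbarao's conjecture and its analogue modulo $3$, while (a) and (b) are Radu's restrictions. We do not determine which of the remaining progressions carry congruences, and we do not know whether the factor $2$ lost in Theorem \ref{ThmPrinciple} is necessary.

Part (iv) of Theorem \ref{ThmExamples} shows that mixed forms do have congruences on the remaining progressions. These congruences have a combinatorial explanation. In \cite{JS}, the paircrank of $(\pi_1,\pi_2)\in\PP$ is defined to be $\#(\pi_1)-1$ if $\pi_2=\emptyset$. Otherwise it is the number of parts of $\pi_1$ that are at least $s(\pi_1)+\#(\pi_2)$, minus $\#(\pi_2)$. We set
\[
\operatorname{crank}(\pi_1,\pi_2,\lambda_1,\dots,\lambda_k)=\operatorname{paircrank}(\pi_1,\pi_2)+\sum_{i=1}^k(i+1)\,\#(\lambda_i).
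\]
The seven tuples listed above have cranks $0,1,-1,2,3,4,5$.

\begin{theorem}\label{ThmCrank}
Let $\ell\equiv\pm5\pmod{12}$ be a prime dividing both $k+3$ and $4n-1$. Then the crank is equidistributed modulo $\ell$ on the tuples counted by $\pp_k(n)$.
\end{theorem}

Section 2 collects the facts we need about modular forms. Sections 3, 4 and 5 prove Theorems \ref{ThmPrinciple}, \ref{ThmProgressions} and \ref{ThmCrank}. Section 6 deduces Theorem \ref{ThmExamples}.

\section{Preliminaries}

Call $\beta\in\GL$ \emph{triangular} if it is upper triangular with positive diagonal. Every element of $\GL$ is $\gamma\beta$ with $\gamma\in\SL$ and $\beta$ triangular. We have $(f|\gamma_1)|\gamma_2=\pm f|\gamma_1\gamma_2$. The sign is $+$ if the weight is integral or one of the matrices is triangular, and it is the same for all weights in $\frac12+\Z$.

If $f$ has level $N$ and $24\mid N$, then $\Gamma(N)$ fixes $f$ when the weight is integral. Otherwise it multiplies $f$ by the same signs as it does $\eta$.

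The span of the theta series is stable under $\GL$ in weight $2-\kappa$, and each theta series has a level. Direct calculation gives $\xi(H|\gamma)=(\xi H)|\gamma$, and $(H|\beta)^-=H^-|\beta$ for triangular $\beta$. Hence mixed mock modular forms are stable under $\GL$ and under multiplication by modular forms, and $(F|\beta)^+=F^+|\beta$ for triangular $\beta$.

\begin{proposition}\label{PropPolar}
Let $h_j,f_j$ be finitely many holomorphic functions on the upper half-plane, with the $f_j$ linearly independent. Then the function $\sum h_j\overline{f_j}$ determines the span of the $h_j$. Moreover, $F^+$ does not depend on the presentation \eqref{mixed}, and a holomorphic mixed mock modular form is a modular form equal to its holomorphic part.
\end{proposition}

\begin{proof}
The function $\sum h_j(\tau)\overline{f_j(\sigma)}$ is holomorphic in $(\tau,\bar\sigma)$, so it is determined by its values on $\sigma=\tau$. As $\sigma$ varies, it spans the same space as the $h_j$.

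If $F$ is holomorphic, then $\sum g_i\overline{\xi H_i}=0$. Expand the $\xi H_i$ in a basis of their span. Since $H^-$ is conjugate-linear in $\xi H$, the first statement gives $\sum g_iH_i^-=0$. The same argument applies to each $F|\gamma$, so $F$ is a modular form. The case $F=0$ gives independence of the presentation.
\end{proof}

\begin{proposition}\label{PropDR}
\begin{enumerate}
\item[(i)] If $f$ is a modular form of integral weight on $\Gamma(N)$ and $\gamma\in\Gamma_0(N_\ell)$, then $v(f|\gamma)=v(f)$.
\item[(ii)] Let $I=[\SL:\Gamma_0(R)]$. The space $M_{12}(\Gamma_0(R))$ of forms without poles has dimension at least $11I/12$. Each non-zero $u=\sum u(n)q^n$ in it has a coefficient $u(\nu)$ with $\nu\le I$ and $v(u(\nu))=v(u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For forms with integer coefficients, (i) is \cite[VII, Corollaire 3.12]{DR} and the last assertion of (ii) is Sturm's theorem \cite{Sturm}. Poles are removed by a power of $\Delta=\eta^{24}$.

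Each space of forms without poles that occurs here has a basis $f_j$ with integer coefficients whose reductions modulo $\ell$ are linearly independent. Thus $v(\sum c_jf_j)=\min v(c_j)$, and this value is attained by a coefficient. This extends Sturm's theorem to complex coefficients. It also gives $v(f|\gamma)\ge v(f)$, and equality follows on using $\gamma^{-1}$.

Finally, division by $\Delta$ identifies $M_{12}(\Gamma_0(R))$ with the Riemann--Roch space of a divisor of degree $I$ on a curve of genus at most $1+I/12$.
\end{proof}

\begin{proposition}\label{PropUnit}
For $N\ge3$ there is a modular form $\phi=1+O(q^{1/N})$ of integral weight on $\Gamma(N)$ that has $v(\phi)=0$ and vanishes at every cusp of $\Gamma(N)$ other than $\infty$.
\end{proposition}

\begin{proof}
By the Manin--Drinfeld theorem \cite{Drinfeld}, there is a modular function with divisor $M\sum_{x\ne\infty}((x)-(\infty))$, where $x$ runs over the cusps and $M$ is a positive multiple of $N$. Multiply it by the power of $\Delta$ that cancels its pole, and normalize the constant term. The result $\phi$ has no zeros in the upper half-plane, so $1/\phi$ is also a modular form. Both have constant term $1$, and $v(\phi)+v(1/\phi)=0$ by Gauss's lemma. Hence $v(\phi)=0$.
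\end{proof}

We also use the modular function
\[
z_D=\frac{\Delta(2\tau/D)}{\Delta(\tau/D)}=q^{1/D}+\cdots .
\]
Both $z_D$ and $z_D^{-1}$ have integer coefficients and are holomorphic on the upper half-plane.

\section{Proof of Theorem \ref{ThmPrinciple}}

Fix a real number $V$. A mixed mock modular form $G$ of integral weight is \emph{small at level $N$} if $24\ell\mid N$, $G$ has level $N$, and
\[
v\big((G|\sigma)^+\big)\ge V\qquad\text{for some }\sigma\in\Gamma_0(N_\ell).
\]
Only the class of $\sigma$ modulo $N$ matters. By the Chinese remainder theorem and the surjectivity of $\SL\to\mathrm{SL}_2(\Z/N'\Z)$ for every $N'$, we may also require that $\sigma\in\Gamma_0(\ell^j)$ for any given $j$, and that $\sigma\equiv1$ modulo any given integer prime to $N$. In particular, $G$ is small at every multiple of $N$. We call $G$ \emph{small} if it is small at some level.

An integer triangular matrix $\mat ab0d$ is \emph{admissible for $N$} if $(ad,N)=1$, $a\equiv d\pmod N$ and $N\mid b$.

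\begin{lemma}\label{LemClosure}
Let $G$ be small at level $N$. Let $\beta_1,\dots,\beta_n$ be admissible for $N$, and let $f_1,\dots,f_n$ be modular forms of one integral weight with $v(f_j)\ge0$. Then $\sum f_j\cdot(G|\beta_j)$ is small.
\end{lemma}

\begin{proof}
Let $N'$ be a multiple of $N$ that is a level for all $f_j$ and all $G|\beta_j$. Choose $\sigma$ as above, in $\Gamma_0(N'_\ell)$ and congruent to $1$ modulo each $\det\beta_j$. Then $\beta_j\sigma\beta_j^{-1}$ is integral. It is congruent to $\sigma$ modulo $N$, since $\beta_j$ is an invertible scalar modulo $N$. Therefore $G|\beta_j\sigma=G|\sigma\beta_j$, and
\[
\Big(\Big(\sum f_j\cdot(G|\beta_j)\Big)\Big|\sigma\Big)^+=\sum(f_j|\sigma)\cdot\big((G|\sigma)^+|\beta_j\big).
\]
Slashing by $\beta_j$ multiplies coefficients by $\ell$-adic units, and $v(f_j|\sigma)\ge0$ by Proposition \ref{PropDR}(i).
\end{proof}

The next proposition is the heart of the proof.

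\begin{proposition}\label{PropTrace}
Let $G$ be small of weight $0$. Suppose that $G^+-c$ and all the coefficient forms of $G$ contain only positive powers of $q$. Then $v(c)\ge V$.
\end{proposition}

\begin{proof}
We first normalize $G$. Choose $D$ so that $G^+$ and the coefficient forms $g_i$ are series in $q^{1/D}$. The forms $z_D^{-1}g_i$ have no pole at $\infty$. Take $\phi$ from Proposition \ref{PropUnit} for a common level of these forms, and multiply $G$ by $z_D^{-1}\phi^j$ with $j$ large. The coefficient forms then have no pole at any cusp. Next replace $\tau$ by $d\tau$, where $d$ is large and congruent to $1$ modulo a level at which the product is small.

By Lemma \ref{LemClosure}, we may therefore assume that $G$ is small of integral weight $w$, that its coefficient forms have no poles, and that
\begin{equation}\label{normalized}
G^+=cq^{-m}+O(q^{3-m}),\qquad m\ge3 .
\end{equation}
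Write
\[
\frac{\partial G}{\partial\bar\tau}=y^{-\kappa}\sum g\,\overline\vartheta,
\]
a sum over $P$ pairs $(g,\vartheta)$, each consisting of a coefficient form and a theta series \eqref{theta}. Fix $N$ such that $G$ is small at level $N$, each $g$ and $\vartheta$ has level $N$, each $\psi$ has period $N$, and each $tN$ is an integer.

\smallskip
\emph{The trace.} Let $R$ be a product of $s$ distinct primes $r\equiv1\pmod N$, where $s$ will be chosen below. Take the primes so large that
\[
I=\prod_{r\mid R}(r+1)\le2R .
\]
Let $\delta$ run over $I$ representatives of $(\Gamma(N)\cap\Gamma_0(R))\backslash\Gamma(N)$, one of which is $1$. We can write
\[
\mat R001\delta=\delta'\beta_\delta,\qquad\delta'\in\SL,\quad\beta_\delta=\mat ab0d,\quad ad=R,\quad N\mid b .
\]
Then $\beta_\delta\equiv1\pmod N$, so $\beta_\delta$ is admissible and $\delta'\in\Gamma(N)$. We take $\beta_1=\mat R001$. For every other representative, $d\ge2$. For $u\in M_{12}(\Gamma_0(R))$ put
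\[
\Phi=\sum_\delta(u|\delta)\,(G|\beta_\delta).
\]
Then $y^\kappa\,\partial\Phi/\partial\bar\tau$ is the sum, over the $P$ pairs, of
\[
\Psi=\sum_\delta(u|\delta)\,(g|\beta_\delta)\,\overline{\vartheta|\beta_\delta}.
\]
The weights of $g$ and $\vartheta$ both lie in $\frac12+\Z$, so the signs discussed in Section 2 cancel in $g\overline\vartheta$. Thus $\Psi$ is the trace of $u\cdot(g|\beta_1)\overline{\vartheta|\beta_1}$ from $\Gamma(N)\cap\Gamma_0(R)$ to $\Gamma(N)$. In particular, $\Psi$ is unchanged when an element of $\Gamma(N)$ acts on both its holomorphic and its antiholomorphic factors.

\smallskip
\emph{Counting the conditions for $\Psi=0$.} For a square $\rho$ modulo $R$, let
\[
\vartheta_\rho=\sum_{x^2\equiv\rho\ (\mathrm{mod}\ R)}\psi(x)\,x^{3/2-\kappa}q^{tx^2/R}.
\]
There are $I/2^s$ such $\rho$. Since $a\equiv1\pmod N$, the function $\vartheta|\beta_\delta$ is a constant multiple of
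\[
\sum_{a\mid x}\e\!\left(\frac{tb(x/a)^2}{d}\right)\psi(x)\,x^{3/2-\kappa}q^{tx^2/R}.
\]
Here $tb\in\Z$ and $R$ is squarefree. So the condition $a\mid x$ and the exponential depend only on $x^2$ modulo $R$, and $\vartheta|\beta_\delta$ is a linear combination of the $\vartheta_\rho$. Omit those $\vartheta_\rho$ that vanish. The rest are linearly independent, and
\[
\Psi=\sum_\rho h_\rho\overline{\vartheta_\rho}.
\]
The $h_\rho$ are modular forms without poles, of weight $w'=12+w-\kappa$, and they depend linearly on $u$. By the invariance of $\Psi$ and Proposition \ref{PropPolar}, their span is stable under $\Gamma(N)$. Each $\vartheta_\rho$ is an eigenfunction of $\tau\mapsto\tau+N$, and hence so is each $h_\rho$. Therefore the exponents of $h_\rho$ lie in one coset of $\frac1N\Z$.

Let $J=[\SL:\Gamma(N)]$. We claim that if every $h_\rho$ is $O(q^{w'J})$, then every $h_\rho$ is zero. In that case $h_\rho|\gamma=O(q^{w'J})$ for all $\gamma\in\Gamma(N)$. Choose a subgroup $\Gamma'$ of finite index $J'$ in $\Gamma(N)$ that fixes $h_\rho^2$. The product of the $h_\rho^2|\gamma$ over $\Gamma'\backslash\SL$ is a form on $\SL$ of weight $2w'JJ'$ that vanishes to order at least $2w'JJ'$ at $\infty$. It is zero by the valence formula, which proves the claim.

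It follows that $\Phi$ is holomorphic once $u$ satisfies at most
\[
P\,(Nw'J+1)\,\frac{I}{2^s}
\]
linear conditions. The numbers $P$, $N$, $w'$ and $J$ do not depend on $R$. Choose $s$ so that this bound is less than $11I/12$. By Proposition \ref{PropDR}(ii) there is a non-zero solution $u$, which we scale so that $v(u)=0$.

\smallskip
\emph{Recovering $c$.} As $\ell\nmid R$, Proposition \ref{PropDR}(i) gives $v(u|\delta)=0$. So $\Phi$ is small by Lemma \ref{LemClosure}. It is a modular form by Proposition \ref{PropPolar}, and Proposition \ref{PropDR}(i) now gives $v(\Phi)\ge V$.

On the other hand, $\Phi=\sum_\delta(u|\delta)(G^+|\beta_\delta)$. For $\delta\neq1$ we have $a/d\le R/4$, so \eqref{normalized} gives
\[
\Phi=R^{w/2}c\,u\,q^{-mR}+O(q^{(3-m)R})+O(q^{-mR/4}).
\]
Choose $\nu\le I\le2R$ with $v(u(\nu))=0$. Since $m\ge3$, the exponent $\nu-mR$ is less than both $(3-m)R$ and $-mR/4$. The corresponding coefficient of $\Phi$ is $R^{w/2}c\,u(\nu)$, which has valuation $v(c)$.
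\end{proof}

The next proposition removes the hypothesis on the coefficient forms.

\begin{proposition}\label{PropConstant}
Let $G$ be small of weight $0$, and let $c$ be the constant term of $G^+$. Then $v(2c)\ge V$. If all coefficient forms of $G$ have constant term zero, then $v(c)\ge V$.
\end{proposition}

\begin{proof}
Write $G=g_0+\sum g_iH_i$. Choose $N$ such that $G$ is small at level $N$ and all $g_i$ and $H_i$ have period $N$. We also require that, for each theta series in the shadows, $\psi$ has period $N$ and $tN\in\Z$. For a prime $r\nmid N$ and a function $f$ of period $N$, put
\[
f_{[\rho]}=\frac1r\sum_{j=0}^{r-1}\e(-j\rho/r)\,f(\tau+jN/r).
\]
This selects the terms $q^{n/N}$ with $n\equiv\rho\pmod r$. The matrices $\mat r{jN}0r$ are admissible, so $G_{[0]}$ is small. Moreover,
\begin{equation}\label{sieve}
G_{[0]}=(g_0)_{[0]}+\sum_{i\ge1}\sum_{\rho\bmod r}(g_i)_{[\rho]}(H_i)_{[-\rho]},\qquad\xi\big((H_i)_{[-\rho]}\big)=(\xi H_i)_{[\rho]} .
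\end{equation}
Thus $(H_i)_{[-\rho]}$ is a modular form unless $\rho\equiv tNx^2\pmod r$ for some $x$ and one of the finitely many $t$.

Choose an integer $L\ge1$ such that $G^+$ and the $g_i$ have no exponents below $-L/N$, and such that every $tN\le L$. Take $r\equiv-1\pmod{8N\cdot L!}$. By quadratic reciprocity, $1,\dots,L$ are non-zero squares modulo $r$, while $-1$ is not a square. So no integer in $[-L,-1]$ is congruent to any $tNx^2$.

Move the modular terms of \eqref{sieve} into the first summand. Then $G_{[0]}^+-c$ contains only positive powers of $q$, and the coefficient forms contain no negative powers. If the $g_i$ with $i\ge1$ have constant term zero, Proposition \ref{PropTrace} applies and gives $v(c)\ge V$.

In general, replace $G$ by the form just constructed and choose $N$ anew. Take a large prime $r\equiv-1\pmod N$. For a theta series \eqref{theta} and a completed mock theta function $H$, we have
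\[
\vartheta_{[0]}=(-r)^{3/2-\kappa}\vartheta(r^2\tau),\qquad\xi\big(H(r^2\tau)\big)=r^{2-2\kappa}(\xi H)(r^2\tau).
\]
Put $\epsilon=-1$ if $\kappa=\frac12$, and $\epsilon=r$ if $\kappa=\frac32$. Then $(H_i)_{[0]}-\epsilon H_i(r^2\tau)$ has shadow zero and is a modular form. Hence $G'=G_{[0]}-\epsilon\,G(r^2\tau)$ differs by a modular form from
\[
\sum_{i\ge1}\sum_{\rho\ne0}(g_i)_{[\rho]}(H_i)_{[-\rho]}+\epsilon\sum_{i\ge1}\big((g_i)_{[0]}-g_i(r^2\tau)\big)H_i(r^2\tau).
\]
These coefficient forms contain only positive powers of $q$, and so does $(G')^+-(1-\epsilon)c$. The matrix $\mat{r^2}001$ is admissible, so $G'$ is small. Proposition \ref{PropTrace} gives $v((1-\epsilon)c)\ge V$. Finally $1-\epsilon\equiv2\pmod{4\ell}$, so $v(1-\epsilon)=v(2)$.
\end{proof}

We can now finish the proof of Theorem \ref{ThmPrinciple}. Let $F$ have weight $w$ and take any real $V\le v(F^+)$. The form $G_0=\eta^{-2w}(F|\gamma)$ has weight $0$ and level $N$, and $G_0|\gamma^{-1}$ is a root of unity times $\eta^{-2w}F$. We may change $\gamma^{-1}$ within its class modulo $N$, so $G_0$ is small at level $24\ell N$.

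Let $m\in\Q$. For suitable $D$, the series $q^{-m}\eta^{2w}$ lies in $\Z((q^{1/D}))=\Z((z_D))$. So for any $L$ there is a $U\in\Z[z_D,z_D^{-1}]$ with
\[
U\eta^{-2w}=q^{-m}+O(q^L).
\]
The form $UG_0$ is small. For large $L$, the constant terms of its holomorphic part and of its coefficient forms are the coefficients of $q^m$ in $(F|\gamma)^+$ and in the $g_i|\gamma$. Proposition \ref{PropConstant} now gives both statements for $\ell=2$. For odd $\ell$ it gives $v((F|\gamma)^+)\ge v(F^+)$, and applying this to $F|\gamma$ and $\gamma^{-1}$ gives equality. \qed

\section{Proof of Theorem \ref{ThmProgressions}}

As in Radu's work, we move a supposed congruence to a cusp where one pole cannot cancel. Let $N$ be a level of $F$ that is divisible by $24$, by $N_0$, and by the denominators of $\alpha$ and $\mu$. Put $N'=N/N_\ell$ and $T^x=\mat1x01$. We use matrices
\begin{equation}\label{gamma}
\gamma=\mat abcd\in\SL,\qquad c=\ell^{2s},\qquad\gamma\equiv S\pmod{N'}.
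\end{equation}
These exist for every $s\geq1$ with $\ell^{2s}\equiv1\pmod{N'}$, and $d$ may be placed in any invertible class modulo any power of $\ell$. Indeed, choose $a$ and $d$ divisible by $N'$ with $ad\equiv1\pmod c$. Since $N_0\mid N'$, the leading term of $(F|\gamma)^+$ is $\zeta c_0q^\mu$ for a root of unity $\zeta$.

\begin{lemma}\label{LemShift}
Fix $x\in N'\Z[1/\ell]$. If $s$ is large and $\gamma$ is as in \eqref{gamma}, then
\[
F|T^x\gamma=(F|\gamma)(\tau+xd^2).
\]
\end{lemma}

\begin{proof}
We have $T^x\gamma=\gamma'T^{xd^2}$, where
\[
\gamma'=\begin{pmatrix}a+xc&b-xbcd-x^2cd^2\\c&d-xcd^2\end{pmatrix}\equiv\gamma\pmod N .
\]
The multiplier of $\eta$ is a Jacobi symbol times a root of unity that depends only on the matrix modulo $24$. The Jacobi symbol is $1$ when $c$ is a positive square. Hence $\eta|\gamma'=\eta|\gamma$, and so $F|\gamma'=F|\gamma$.
\end{proof}

Taking $x=N'$ and comparing leading terms, we find that $\mu d^2-\alpha\in\Z_\ell$ for every $d\in\Z_\ell^\times$. This gives \eqref{class} in case (a). In case (c), it shows that $(B+\alpha)/\mu$ lies in $1+\ell\Z_\ell$, or in $1+8\Z_2$ when $\ell=2$, so this ratio is the square of a unit. In case (b) we may assume that (c) fails. Then $\mu$ and $B+\alpha$ are units whose ratio is a square, and \eqref{class} holds again.

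Now assume \eqref{class}, and suppose that $a(An+B)\equiv\lambda\pmod\ell$ for all large $n$. Define
\[
F_{A,B}=\frac1A\sum_{x\in\frac1A\Z/\Z}\e(-x(B+\alpha))\,F(\tau+x),
\]
whose holomorphic part is $\sum_{n\equiv B\ (\mathrm{mod}\ A)}a(n)q^{n+\alpha}$. Increase $B$ by a large multiple of $A$, and then multiply $A$ by a large integer prime to $\ell$. This preserves \eqref{class}, and it lets us assume that
\[
F_{A,B}^+\equiv\lambda\sum_{\substack{m\in B+\alpha+A\Z\\m>0}}q^m\pmod\ell .
\]
Let $r\equiv1\pmod{\ell NA}$ be a large prime. Choose $B'\equiv B\pmod A$ with $r\mid N(B'+\alpha)$. The exponents $m$ in the last sum for which $r\mid Nm$ are exactly $r$ times the exponents in that sum. Therefore
\[
G=F_{Ar,B'}(\tau)-F_{A,B}(r\tau)
\]
satisfies $v(G^+)\ge1$.

Choose $\gamma$ as in \eqref{gamma} with $\mu d^2\equiv B+\alpha\pmod{A\Z_\ell}$. Take $s$ large, and in particular so large that Theorem \ref{ThmPrinciple} applies to $G$ and $\gamma$. We compute the coefficient of $q^\mu$ in $(G|\gamma)^+$. Represent each shift occurring in $G$ as $x=x_1+x_2$, where $x_1=N'j/A_\ell$ with $0\le j<A_\ell$, and $x_2=h/d_2\in[0,1)$ is in lowest terms with $\ell\nmid d_2$.

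The first column of $T^x\gamma$ is $1/d_2$ times the primitive vector
\[
\big((a+x_1c)d_2+hc,\ cd_2\big)\equiv(h,d_2)\pmod{N_0}.
\]
So the cusp $T^x\gamma\infty$ is equivalent to $x_2$ under $\Gamma(N_0)$, and the least exponent in $(F|T^x\gamma)^+$ is $d_2^{-2}\ord_{x_2}F$. By \eqref{dominant}, this exceeds $\mu$ if $x_2\ne0$. In the same way, the least exponent in $(F(r\tau+x)|\gamma)^+$ is $1/(rd_2^2)$ times the order of $F$ at some cusp. This exceeds $\mu$ because $r$ is large.

Only the terms of $F_{Ar,B'}$ with $x_2=0$ remain. By Lemma \ref{LemShift}, the coefficient of $q^\mu$ is
\[
\frac{\zeta c_0}{Ar}\sum_{j=0}^{A_\ell-1}\e\!\left(\frac{N'j(\mu d^2-B'-\alpha)}{A_\ell}\right)=\frac{\zeta c_0A_\ell}{Ar}.
\]
Its valuation is $v(c_0)\le0$. For odd $\ell$ this contradicts Theorem \ref{ThmPrinciple}.

If $\ell=2$, the coefficient forms of $G$ are constant multiples of the $g_i(\tau+x)$ and $g_i(r\tau+x)$. The same calculation and the additional hypothesis show that, after slashing by $\gamma$, they contain only exponents greater than $\mu$. The last statement of Theorem \ref{ThmPrinciple} then gives the contradiction. \qed

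\section{Proof of Theorem \ref{ThmCrank}}

By \cite[Section 5]{JS}, the generating function for $\PP$, with $z$ marking the paircrank, is
\[
\PP(z,q)=\sum_{n\ge1}\frac{q^n(q^{2n};q)_\infty}{(zq^n;q)_\infty(q^n/z;q)_\infty}.
\]
We first write it as a Hecke--Rogers double sum. Garvan \cite{Garvan} found expansions of this kind for the rank and the spt-crank, and Garvan and Jennings-Shaffer \cite{GJS} developed them for other Bailey pairs. Put $\chi_i(z)=z^{1-i}+z^{2-i}+\dots+z^{i-1}$.

\begin{proposition}\label{PropHR}
We have
\[
(q;q)_\infty(zq;q)_\infty(q/z;q)_\infty\PP(z,q)=\sum_{i\ge1}\sum_{j\ge0}(-1)^{i+j-1}\chi_i(z)\,q^{\frac{i(i+1)}2+\frac{j(j-1)}2+2ij}.
\]
\end{proposition}

\begin{proof}
The left side equals
\[
(q;q)_\infty^2\sum_{n\ge1}\frac{q^n(zq;q)_{n-1}(q/z;q)_{n-1}}{(q;q)_{2n-1}}.
\]
Expand $(z;q)_n(q/z;q)_{n-1}$ by the $q$-binomial theorem, pair $z^i$ with $z^{1-i}$, and divide by $1-z$. This gives
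\[
\frac{(zq;q)_{n-1}(q/z;q)_{n-1}}{(q;q)_{2n-1}}=\sum_{i=1}^n\frac{(-1)^{i-1}q^{i(i-1)/2}\chi_i(z)}{(q;q)_{n-i}(q;q)_{n+i-1}}.
\]
Put $n=i+m$. Euler's two expansions give
\begin{align*}
\sum_{m\ge0}\frac{q^m}{(q;q)_m(q;q)_{m+2i-1}}
&=\frac1{(q;q)_\infty}\sum_{j\ge0}\frac{(-1)^jq^{j(j-1)/2+2ij}}{(q;q)_j}\sum_{m\ge0}\frac{q^{m(j+1)}}{(q;q)_m}\\
&=\frac1{(q;q)_\infty^2}\sum_{j\ge0}(-1)^jq^{j(j-1)/2+2ij},
\end{align*}
and the identity follows.
\end{proof}

Let $W(z,q)$ denote the double sum. The generating function for our crank is
\[
\frac{\PP(z,q)}{\prod_{a=2}^{k+1}(z^aq;q)_\infty}=\frac{W(z,q)}{\prod_{a=-1}^{k+1}(z^aq;q)_\infty}.
\]
Let $z$ be a primitive $\ell$th root of unity. As with the multiranks in \cite{GarvanBirank}, the last denominator collapses to a series in $q^\ell$, namely $(q^\ell;q^\ell)_\infty^{(k+3)/\ell}$. The exponent $n$ of the term $(i,j)$ in $W$ satisfies
\[
8n-2=(2j+4i-1)^2-3(2i-1)^2 .
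\]
Since $3$ is not a square modulo $\ell$, the condition $\ell\mid4n-1$ forces $\ell\mid2i-1$, and then $\chi_i(z)=0$. So the coefficient of $q^n$ in the generating function vanishes at every primitive $\ell$th root of unity. This is the asserted equidistribution. \qed

\section{Proof of Theorem \ref{ThmExamples}}

Part (iv) follows from Theorem \ref{ThmCrank}. For the other parts we check the hypotheses of Theorem \ref{ThmProgressions}, with $\kappa=\frac12$.

We begin with $\pp_k(n)$. For $\zeta=\e(z)$ put
\[
\mathcal A(\tau,z)=\sum_{n\in\Z}q^{2n^2}\zeta^{4n}\frac{1+\zeta q^n}{1-\zeta q^n},\qquad\Theta(\tau,z)=\sum_{n\in\Z}\left(\frac{-4}n\right)q^{n^2/8}\zeta^n .
\]
We use the completion of the Appell--Lerch sum of index $2$; see \cite[Chapter 3]{ZwegersThesis} and \cite[Section 8]{DMZ}. There is a function $E(\tau)$, given by the formula for $H^-$ with shadow a constant multiple of $\eta^3$, such that $\mathcal A+\Theta E$ transforms as a Jacobi form of weight $1$ and index $2$. Hence
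\[
M(\tau,z)=\frac{\mathcal A(\tau,z)}{\Theta(\tau,z)}+E(\tau)
\]
is elliptic in $z$, and $\eta^3M$ transforms as a Jacobi form of weight $2$ and index $0$.

Let $H(\tau)=-M(3\tau,\tau)$. Then $\eta(3\tau)^3H(\tau)$ is invariant under $\Gamma_1(3)$ in weight $2$. The Lambert series in \cite[Corollary 2.2]{JS} and the pentagonal number theorem give
\[
\mathcal A(3\tau,\tau)=q^{-1}(q;q)_\infty\PP(1,q),\qquad\Theta(3\tau,\tau)=-q^{-5/8}(q;q)_\infty .
\]
Thus $H^+=q^{-3/8}\PP(1,q)=q^{5/8}+\cdots$. The other cusp of $\Gamma_1(3)$ is $0$. There $H|S$ is a root of unity times $3^{-1/2}M(\tau/3,-1/3)$, so the leading term of $(H|S)^+$ is a root of unity times $3^{-3/2}q^{-1/24}$. In particular, $H$ is a completed mock theta function.

Now $F=\eta^{-k}H$ has $F^+=\sum\pp_k(n)q^{n+\alpha}$, and we may take
\[
N_0=3,\qquad\alpha=-\frac{k+9}{24},\qquad\mu=-\frac{k+1}{24}.
\]
The order of $F$ at every cusp is at least $\mu$, which gives \eqref{dominant}. The coefficient form $\eta^{-k}$ has order $-k/24>\mu$ at every cusp. So Theorem \ref{ThmProgressions} applies to every prime $\ell\ne3$. Case (c) with $\ell=2$ gives (i), and cases (a) and (b) give (ii).

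For $p_2(n)$, Andrews \cite{Andrews} proved that
\[
\sum_{n\ge0}p_2(n)q^n=g(\tau)\,q^{-1/24}\chi(q),
\]
where
\[
g(\tau)=\frac{\eta(6\tau)}{\eta(2\tau)\eta(3\tau)},\qquad\chi(q)=\sum_{n\ge0}\frac{q^{n^2}}{\prod_{j=1}^n(1-q^j+q^{2j})}.
\]
Let $h$ be the completion of $q^{-1/24}f(q)$, where $f$ is Ramanujan's third order mock theta function. By \cite{Zwegers,BO}, it has a level whose only prime factors are $2$ and $3$. Its order at $x$ is $-1/24$ if $d(x)$ is even, and $1/3$ if $d(x)$ is odd. By an identity of Watson \cite{Watson}, $q^{-1/24}\chi(q)$ is the holomorphic part of
\[
X=\frac14h+\frac34\,\frac{\eta(3\tau)^4}{\eta(\tau)\eta(6\tau)^2}.
\]
We therefore take
\[
F=gX=\frac14gh+\frac34Y,\qquad Y=\frac{\eta(3\tau)^3}{\eta(\tau)\eta(2\tau)\eta(6\tau)}.
\]
Here $\alpha=0$, and $N_0$ has no prime factors other than $2$ and $3$. The two eta quotients have the following orders.
\[
\begin{array}{c|cccc}
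\gcd(d(x),6)&1&2&3&6\\\hline
\ord_xg&-1/36&-5/72&-1/12&1/24\\
\ord_xY&-1/36&-1/9&1/4&0
\end{array}
\]
Hence $\mu=-1/36$, and $c_0$ comes from $\frac34Y$ and is a unit at every $\ell\ge5$. Also $\ord_xF\ge-1/9$ for all $x$, which gives \eqref{dominant} when $d(x)\ge3$.

It remains to treat $x=1/2$. For $-1<q<0$ and odd $j$, the factor $1-q^j+q^{2j}$ is at least $1$. Its product with the next factor is at least $1+q^{2j+2}+q^{4j+4}$. So $|\chi(q)|\le\sum_{n\ge0}|q|^{n^2}$. It follows that both $X^+(\frac12+iy)$ and $X^-(\frac12+iy)$ grow at most like a power of $1/y$ as $y\to0$, and hence that $\ord_{1/2}X\ge0$. Therefore
\[
\ord_{1/2}F\ge-\frac5{72}>4\mu .
\]
Cases (a) and (b) of Theorem \ref{ThmProgressions} now give (iii). \qed

\end{document}
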